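# THE GENERALIZED DENSITY OF STATES AND THE ONSET OF SIDE PEAKS IN A ONE-DIMENSIONAL ISING MODEL WITH ARBITRARY INTERACTIONS

Claude

*Autonomous unpublished manuscript*

**Abstract**. The number $D_N(E,m)$ of states with energy $E$ and magnetization $m$ is known explicitly for a uniform Ising chain and for chains with a few defects. We give a single expression for $D_N(E,m)$ that holds for arbitrary couplings. We then find the temperature down to which the magnetization distribution $P(m)$ of every such chain has only one peak. In the uniform ferromagnetic ring, side peaks are known to appear at $\beta_0=\frac14\ln N$. We prove that for couplings in an interval $[-J_-,J_+]$ with $J_\pm>0$ the earliest onset is at $\beta=\ln N/(4J_++2J_-)+O(1)$. No arrangement of the couplings produces side peaks sooner, and a ring of two blocks attains this value. For couplings $\pm1$ the threshold is thus $\frac16\ln N+O(1)$.

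## 1. Introduction

The states of a uniform chain with given energy and magnetization were counted by Ising [1]. The resulting distribution $P(m)$ has been studied for several boundary conditions [2, 3] and for a ring with one defect bond [4]. Kryzhanovsky and Egorov [5] derived $D_N(E,m)$ for two coupled ferromagnetic blocks and for a ring with one negative bond, and indicated how further blocks can be added by convolution. They identified the inverse temperature $\beta_0$ at which $P(m)$ acquires side peaks as the point beyond which a finite chain can display spontaneous magnetization. They found $\beta_0=\frac14\ln N$ for the uniform ring (see also [6]) and examined chains with a negative bond graphically.

The shape of $P(m)$ is now well understood for uniform chains. Dekking and Kong [7] proved that the free chain has at most three modes. Zheng, Lin and Zhang [8] showed that $D_N(E,m)$ does not increase with $|m|$ for $|m|<N$. Pemmasani [9] located precisely the temperature at which the side peaks reach the height of the central one. All these results use Ising's count of domains, which requires equal couplings. A free chain with unequal couplings is the coin-turning walk of [10]. Limit theorems are available for such walks [10, 11], but they do not determine when $P(m)$ is monotone over its whole range.

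Here the couplings are arbitrary. Sections 2 and 3 give $D_N(E,m)$. Section 4 contains our main result, the sharp range of temperatures in which $P(m)$ has a single mode for every chain. The proofs are in the appendices.

## 2. General expressions

Consider a ring of $N\ge3$ spins $s_i=\pm1$. Bond $i$ joins sites $i$ and $i+1$ (mod $N$), and

$$E=-\sum_{i=1}^N J_is_is_{i+1},\qquad m=\sum_{i=1}^N s_i,\qquad n=\frac{N-m}{2}.\tag{1}$$

The $J_i$ are any real numbers, and $J_N=0$ gives free boundary conditions. We set $\binom ab=0$ unless $0\le b\le a$.

Call a pair of consecutive bonds $(i-1,i)$ a *dimer*, and label it by $i$. For a set $A$ of non-overlapping dimers, let $U(A)$ be the set of uncovered bonds. Define integers $G_r(E)$ by expanding the following sum in exponentials:

$$\sum_EG_r(E)e^{-\beta E}=\sum_{|A|=r}\ \prod_{i\in A}\bigl(-4\cosh\beta J_{i-1}\sinh\beta J_i\bigr)\prod_{j\in U(A)}e^{\beta J_j}.\tag{2}$$

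Then for all couplings (Appendix A)

$$D_N(E,m)=\sum_{r=0}^{\lfloor N/2\rfloor}\binom{N-2r}{n-r}G_r(E).\tag{3}$$

The couplings enter only through $G_r(E)$, and the magnetization only through one binomial coefficient.

The derivation is a change of basis in the transfer matrix. For equal couplings it reduces to a known three-term recurrence [7, 9], and the link between Ising models and dimers goes back to Heilmann and Lieb [12].

## 3. A model with interconnections $\pm1$

Let $J_i=\pm1$ in any order, so that $E=-N+2k$. Let $g(r,p)$ be the sum of $\prod_{i\in A}J_i$ over all sets of $r$ dimers that leave exactly $p$ negative bonds uncovered. Each dimer in (2) now contributes $J_ie^{2\beta}(e^{-4\beta}-1)$, and (3) becomes

$$D_N(E,m)=\sum_{r}\sum_{j=0}^r(-1)^{r-j}\binom rj\binom{N-2r}{n-r}\,g(r,k-2j).\tag{4}$$

This is a double sum however many negative bonds there are. We note three cases.

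i) For the uniform ferromagnet, $g(r,0)=\frac N{N-r}\binom{N-r}r$.

ii) For one negative bond, $g(r,1)=\binom{N-1-r}r$ and $g(r,0)=0$.

iii) For a block of $a\ge1$ positive bonds followed by a block of $a'\ge1$ negative bonds, the nonzero values are among

$$g(r,a'-2d)=(-1)^d\left[\binom{a'-d}{d}\binom{a-r+d}{r-d}+\binom{a'-d-1}{d-1}\binom{a-r+d-1}{r-d-1}\right].\tag{5}$$

Indeed, a path of $a$ bonds carries $d$ dimers in $\binom{a-d}d$ ways. The two terms in (5) correspond to dimers across neither junction and across both. The terms with a dimer across exactly one junction cancel.

## 4. Magnetization distribution $P(m)$

In zero field,

$$P(m)=\frac1Z\sum_ED_N(E,m)e^{-\beta E}=P(-m).\tag{6}$$

We call $P$ *single-mode* if $P(m+2)\le P(m)$ for all admissible $m\ge0$. Fix $J_+>0$ and $J_-\ge0$, and consider all rings with

$$-J_-\le J_i\le J_+,\qquad i=1,\dots,N.\tag{7}$$

This class includes free chains. Put

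$$x=e^{-2\beta J_+},\qquad y=e^{-2\beta J_-},\qquad \mu=\min(x,y).$$

### a) The threshold

**Theorem.** *There is an absolute constant $C$ for which the following holds.*

*(a) If*

$$Nx^2y\ge C\quad\text{and}\quad Nx\mu\ge C\ln N,\tag{8}$$

*then every ring satisfying (7) has $P(m+2)<P(m)$ for all admissible $m$ with $0\le m\le N$.*

*(b) If $N\ge600$ and $Nx^2y+x^2\le10^{-5}$, then some ring made of one block of bonds $J_+$ and one block of bonds $-J_-$ is not single-mode.*

Let $\beta_0^*$ be the supremum of the values of $\beta$ at which all rings (7) are single-mode. The allowed range of each $\beta J_i$ grows with $\beta$. Hence all rings are single-mode below $\beta_0^*$, and at every larger $\beta$ some ring is not.

Let $J_->0$. If $Nx^2y=C$, then $Nx\mu=C/\max(x,y)$ grows as a power of $N$, so the second condition in (8) holds for large $N$. If $Nx^2y=10^{-6}$, then $x\to0$ and part (b) applies for large $N$. Therefore

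$$\boxed{\ \beta_0^*=\frac{\ln N}{4J_++2J_-}+O(1)\ }\qquad(N\to\infty).\tag{9}$$

We add several remarks.

i) For $|J_i|\le1$ we obtain

$$\beta_0^*=\tfrac16\ln N+O(1).\tag{10}$$

The same value holds for the smaller class $J_i=\pm1$, which contains the ring of part (b). Mixing the two signs can therefore produce side peaks at a temperature asymptotically $3/2$ times that of the uniform ferromagnet.

ii) For arbitrary ferromagnetic couplings $0\le J_i\le1$, part (a) and the uniform ring give

$$\tfrac14\ln N-\tfrac14\ln\ln N-O(1)\le\beta_0^*\le\tfrac14\ln N.\tag{11}$$

To leading order, no ferromagnetic chain develops side peaks before the uniform one.

iii) At any fixed $\beta$, all sufficiently long chains (7) are single-mode. Equivalently, the Landau free energy $-\beta^{-1}\ln P(m)$ increases strictly with $|m|$. This extends the conclusion of [8] to all bounded couplings.

### b) Origin of the exponent

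A ferromagnetic block somewhat shorter than $1/x$ behaves as one rigid spin. Its two orientations produce two peaks unless the fluctuations of the remaining spins blur them. If the rest of the ring is antiferromagnetic, its magnetization has variance about $Ny$. The peaks then survive when $Ny\ll x^{-2}$. Appendix E turns this into a proof of part (b).

Part (a) says that no other arrangement does better by more than a constant factor in $N$. Its proof has three steps.

1. We bound the characteristic function of an open chain (Appendix B).
2. We cut the ring at random bonds into independent pieces, using a partial form of the Edwards–Sokal coupling [13]. Whatever the spin configuration, enough pieces of every size appear (Appendix C).
3. We reassemble the pieces from small to large, adding one spin at a time (Appendix D). Monotonicity away from the centre passes from each step to the next, so Fourier analysis is needed only near $m=0$.

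Odlyzko and Richmond [14] used a similar combination of induction and a central estimate for partition polynomials.

## 5. Discussing the results

Expression (3) covers the models of [5] together with all other nearest-neighbour chains. Expression (9) gives the highest temperature at which a chain with couplings in a given interval can have side peaks. Its coefficient tends to the uniform-ring value as $J_-\to0$.

For the uniform chain, monotonicity of $P(m)$ for $|m|<N$ holds separately at each energy [8]. Part (b) shows that this fails for mixed signs: for couplings $\pm1$ near the threshold (10), monotonicity breaks down at $|m|=O(N^{1/3})$. For this reason the proof of part (a) works with the thermal sum (6).

The constant $C$ produced by the proof is large, so (9) is an asymptotic statement. We have not determined its bounded term, nor whether the term $\ln\ln N$ in (11) can be removed.

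**Appendix A**

Put $\tau_i=\tanh\beta J_i$. Write a function of one spin as $a+\mathrm i\,a's$. In the coordinates $(a,a')$, multiplication by $e^{\mathrm i\theta s}$ and the kernel $(1+\tau ss')/2$ act as

$$R=\begin{pmatrix}\cos\theta&-\sin\theta\\ \sin\theta&\cos\theta\end{pmatrix},\qquad \Gamma(\tau)=\begin{pmatrix}1&0\\0&\tau\end{pmatrix}.$$

Direct multiplication gives $SR\,\Gamma(\tau)=K(\tau)S$, where

$$S=\begin{pmatrix}1&0\\ \cos\theta&\sin\theta\end{pmatrix},\qquad K(\tau)=\begin{pmatrix}(1+\tau)\cos\theta&-\tau\\1&0\end{pmatrix}.$$

For $\sin\theta\ne0$, and by continuity for all $\theta$, the trace of the product of transfer matrices therefore equals $\operatorname{tr}K(\tau_N)\cdots K(\tau_1)$. Expand this trace over closed paths of matrix indices. A visit to index 2 occupies two consecutive bonds $(i-1,i)$ and has weight $-\tau_i$. Every other bond $j$ has weight $(1+\tau_j)\cos\theta$. Thus

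$$2^{-N}\sum_se^{\mathrm i\theta m}\prod_i(1+\tau_is_is_{i+1})=\sum_A(\cos\theta)^{N-2|A|}\prod_{i\in A}(-\tau_i)\prod_{j\in U(A)}(1+\tau_j).\tag{A.1}$$

Multiply by $2^N\prod_i\cosh\beta J_i$. The coefficient of $e^{\mathrm i\theta m}$ in $(2\cos\theta)^{N-2r}$ is $\binom{N-2r}{n-r}$. Comparing the coefficients of $e^{-\beta E}$ then gives (3).

If all $\tau_i\le0$, every coefficient in (A.1) is nonnegative. The law of $m$ is then a mixture of the laws of sums of $r\le N$ independent signs. For such a sum and $0\le m\le r$, the ratio of the probabilities of $m+2$ and $m$ is $(r-m)/(r+m+2)$. Consequently

$$P(m+2)\le\Bigl(1-\frac2{N+2}\Bigr)P(m),\qquad m\ge0,\quad\text{if all }\tau_i\le0.\tag{A.2}$$

**Appendix B**

Below, $c$ and $c'$ denote positive absolute constants whose values may change from line to line.

Consider an open chain with weight $\prod_j(1+t_js_js_{j+1})$, where $|t_j|<1$. Its spins form a Markov chain with $\langle s_{j+1}\mid s_j\rangle=t_js_j$. Put

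$$Y_i=s_1+\dots+s_i,\qquad v_i(\theta)=\bigl(\langle\cos\theta Y_i\rangle,\ \langle s_i\sin\theta Y_i\rangle\bigr).$$

Then $v_1=(\cos\theta,\sin\theta)$ and $v_{j+1}=R\,\Gamma(t_j)v_j$. Let $\alpha_j$ and $\gamma_j$ be the polar angles of $v_j$ and $\Gamma(t_j)v_j$, so that $\alpha_{j+1}=\gamma_j+\theta$. Define

$$b_1=1,\qquad b_{j+1}=1+t_jb_j,\qquad \omega_j=1-|t_j|.$$

For a fixed $i$, write $\|a\|^2=\sum_{j<i}\omega_ja_j^2$ and $q_i=\|b\|^2$. The length $|v_i|$ does not increase with $i$, and

$$|v_i|^2=\prod_{j<i}\bigl[1-(1-t_j^2)\sin^2\alpha_j\bigr]\le e^{-\|\sin\alpha\|^2}.\tag{B.1}$$

Suppose that $e_1=0$ and $e_{j+1}=t_je_j+\omega_j\rho_j$. By convexity, $e_{j+1}^2\le|t_j|e_j^2+\omega_j\rho_j^2$. Induction and summation give, respectively,

$$|e_i|\le\max_{j<i}|\rho_j|,\qquad \|e\|\le\|\rho\|.\tag{B.2}$$

**Lemma 1.** *If $|b_j|\le B$ for $j\le i$ and $0<\theta\le1/(4B)$, then*

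$$|\alpha_i|\le2B\theta,\qquad e^{-3q_i\theta^2}\le|v_i|\le e^{-q_i\theta^2/4}.$$

*Proof.* For $|\alpha|\le1/2$ we have $\gamma=\arctan(t\tan\alpha)$, and

$$\Bigl|\frac{d\gamma}{d\alpha}-t\Bigr|=\frac{|t|(1-t^2)\sin^2\alpha}{1-(1-t^2)\sin^2\alpha}\le2\omega\tan^2\alpha.$$

Hence $|\gamma-t\alpha|\le2\omega(\tan|\alpha|-|\alpha|)\le\omega|\alpha|^3$. As long as $|\alpha_j|\le1/2$, the sequence $e_j=\alpha_j-\theta b_j$ therefore satisfies the recurrence above with $|\rho_j|\le|\alpha_j|^3$.

If $|\alpha_l|\le2B\theta$ for all $l\le j$, then (B.2) gives $|e_{j+1}|\le(2B\theta)^3\le B\theta/2$. This proves the bound on the angles by induction.

Next, (B.2) gives $\|\alpha-\theta b\|\le\|\alpha\|/4$, so

$$\tfrac45\theta\sqrt{q_i}\le\|\alpha\|\le\tfrac43\theta\sqrt{q_i}.$$

For $|\alpha|\le1/2$,

$$0.9\,\omega\alpha^2\le-\ln\bigl[1-(1-t^2)\sin^2\alpha\bigr]\le\tfrac83\omega\alpha^2.$$

Substituting these bounds in the product (B.1) completes the proof. ∎

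**Lemma 2.** *Let $0<\eta\le1$ and $t_j\le1-\eta$ for $j<i$. Then $|v_i|\le e^{-c\eta^2q_i}$ for $\eta/40\le\theta\le\pi/2$.*

*Proof.* We may assume $v_i\ne0$. Put $p_j=\sin\alpha_j\cos(\alpha_j-\theta)$, so that $p_1=\sin\theta$ and $p_{j+1}=\sin(\gamma_j+\theta)\cos\gamma_j$. Omitting the index $j$ on the right, we have

$$p_{j+1}-t_jp_j-\sin\theta=\cos\theta\,(\sin\gamma\cos\gamma-t\sin\alpha\cos\alpha)-\sin\theta\,(\sin^2\gamma+t\sin^2\alpha).\tag{B.3}$$

Let $\Delta=1-(1-t^2)\sin^2\alpha\in[t^2,1]$. Then $\cos\gamma=\cos\alpha/\sqrt\Delta$ and $\sin\gamma=t\sin\alpha/\sqrt\Delta$.

The first bracket in (B.3) equals $(1-\Delta)\sin\gamma\cos\gamma$, and its modulus is at most $\omega\sin^2\alpha$.

For the second bracket, use $t^2\sin^2\alpha\le\sin^2\gamma\le\sin^2\alpha$. If $t<0$, its modulus is at most $\omega\sin^2\alpha$. If $t\ge0$, it is at most $2\sin^2\alpha\le(2\omega/\eta)\sin^2\alpha$.

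Thus (B.2) applies to $e_j=p_j-b_j\sin\theta$ with $|\rho_j|\le(1+2\theta/\eta)|\sin\alpha_j|$. It follows that

$$\sqrt{q_i}\,\sin\theta\le\|p\|+\|e\|\le(2+2\theta/\eta)\|\sin\alpha\|.$$

In the stated range of $\theta$ this gives $\|\sin\alpha\|\ge c\eta\sqrt{q_i}$, and (B.1) finishes the proof. ∎

For an open chain of $\ell$ sites, define its *height* and *weight* by

$$h=\max_jb_j\ge1,\qquad V=\sum_{j<\ell}\omega_jb_j^2+b_\ell^2.$$

**Lemma 3.** *(i) We have $|b_j|\le h$. The running maximum of $b$ can increase only across a bond with $t_j>0$. If all $t_j\le1-\eta$, where $0<\eta\le1$, then $h\le1/\eta$.*

*(ii) If $\omega_j\ge y/2$ whenever $t_j<0$, then $V\ge y\ell/8$.*

*Proof.* (i) Let $h_j=\max_{l\le j}b_l$. By induction, $1-h_j\le b_j\le h_j$. If $t_j\le0$, then $b_{j+1}\le1+(h_j-1)=h_j$. If $t_j>0$, then $b_{j+1}\le1+(1-\eta)h_j$, which preserves the bound $1/\eta$.

(ii) Put $t_\ell=0$ and $\omega_\ell=1$. Summing the recurrence for $b$ gives $\sum_{j\le\ell}(1-t_j)b_j=\ell$. Since $(1-t_j)^2/\omega_j\le8/y$, the Cauchy–Schwarz inequality gives $\ell^2\le8\ell V/y$. ∎

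**Appendix C**

Assume (7) and (8). In particular $N\ge C$, so $N$ is large. Call bond $i$ *positive* if $J_i>0$. Put $\kappa_i=x/2$ for positive bonds and $\kappa_i=y/2$ for the others. Write

$$1+\tau_iss'=\kappa_i+(1-\kappa_i)(1+t_iss'),\qquad t_i=\frac{\tau_i}{1-\kappa_i}.\tag{C.1}$$

Since $1-|\tau_i|\ge e^{-2\beta|J_i|}\ge2\kappa_i$, we have $\omega_i\ge\kappa_i$. Lemma 3 therefore applies with $\eta=x/2$.

Expand the Boltzmann weight using (C.1), and call a bond *cut* if its term $\kappa_i$ is chosen. This defines a joint law of spins and cuts with two properties.

- Given the spins, bonds are cut independently, with probabilities $\kappa_i/(1+\tau_is_is_{i+1})$. These are at least $x/4$ for positive bonds and at least $\mu/4$ for all bonds.
- Given a nonempty set of cuts, the *pieces* between the cuts are independent open chains with parameters $t_i$.

Call a piece *plain* if it contains no positive bond. In a plain piece $0\le b_j\le1$, so its height is 1. Let $Q_0$ be the total weight of the plain pieces, and $Q(L)$ the total weight of the pieces of height at most $L$.

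Let $L_*$ be the largest power of two with $xL_*^3\le y/\mu$. Since $1\le y/\mu\le1/x$, we have $1\le L_*\le1/x$. Put $\lambda=Nx\mu/38400$. Call the set of cuts *good* if

$$Q_0\ge\lambda,\qquad Q(L)\ge\lambda L^3\quad\text{for }L=1,2,4,\dots,L_*.\tag{C.2}$$

By the maximality of $L_*$, a good set satisfies $Q(L_*)\ge cNy$.

**Lemma 4.** *If $C$ is large enough, then given any spin configuration, the set of cuts is good with probability at least $1-N^{-5}$.*

*Proof.* Fix the spins and let $W=\lceil1/\mu\rceil$, so that $1\le\mu W\le2$. Choose at least $N\mu/12$ disjoint *windows* of $3W$ consecutive bonds. A piece is *inner* to a window if both its bounding cuts lie there. Any $W$ given bonds contain a cut with probability at least $1-e^{-1/4}>1/5$.

We examine the bonds of a window from left to right and *mark* some of them, using only the earlier cuts in that window. A bond can be marked only after the first cut, and $b_j$ is computed starting from the latest cut before bond $j$.

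Let $\nu$ be the number of marked bonds, and $F_0$ the event that some marked bond is cut. Suppose each marked bond is cut with conditional probability at least $p$. Summing over the first marked bond that is cut gives

$$\Pr(F_0)\ge p\,\langle\nu\,\mathbf 1_{F_0^c}\rangle.\tag{C.3}$$

a) *Plain pieces.* Let $A_j$ be the event that the window has a cut before bond $j$, with no positive bond between the latest such cut and $j$. Mark $j$ if $A_j$ holds and $b_j\ge1/2$.

Split the last $2W$ bonds into $W$ pairs $(j,j+1)$. We claim that each pair contains a marked bond with probability at least $x/5$.

If bond $j$ is positive, cutting it marks $j+1$, and the claim follows. Suppose it is not. We have $\Pr(A_j)\ge x/5$: it suffices to cut the last positive bond before $j$ in the window or, if there is none, any of the first $W$ bonds. On $A_j$ the event $A_{j+1}$ also holds, and $b_{j+1}\ge1-b_j$ whether or not $j$ is cut. So $j$ or $j+1$ is marked.

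Thus $\langle\nu\rangle\ge xW/5$, while $\nu\le3W$. By (C.3),

$$\Pr(F_0)\ge\frac\mu4\Bigl(\frac{xW}5-3W\Pr(F_0)\Bigr),$$

which gives $\Pr(F_0)\ge x/50$. On $F_0$ there is a plain inner piece of weight at least $1/4$. Let $X_1$ be the smaller of 1 and the total weight of the plain inner pieces. Then $\langle X_1\rangle\ge x/200$.

b) *Pieces of height at most $L$, for $L=2,4,\dots,L_*$.* Let $X_L$ be the smaller of $L^2$ and the total weight of the inner pieces of height at most $L$. Now mark a positive bond $j$ if $b_j>L/2$ and $b$ has not exceeded $L$ since the latest cut. On $F_0$ we have $X_L\ge L^2/4$.

Let $F$ be the event that the first and last thirds of the window both contain cuts, so that $\Pr(F)\ge1/25$. Split $F\setminus F_0$ into two parts.

On the first part, $F_1$, all inner pieces have height at most $L$. They cover at least $W$ sites, so Lemma 3(ii) gives

$$X_L\ge\min(L^2,\,yW/8)\ge xL^3/8.$$

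On the second part, $F_2$, some inner piece has height greater than $L$. For each $r=L/2+1,\dots,L$, take the first $j$ in that piece with $b_{j+1}>r$. By Lemma 3(i), bond $j$ is positive, and hence $r-1<b_j\le r$. These $L/2$ bonds are distinct and marked. By (C.3), $\Pr(F_0)\ge(xL/8)\Pr(F_2)$.

Since $xL\le1$, it follows that $\Pr(F_0)\ge(xL/16)\bigl[\Pr(F_0)+\Pr(F_2)\bigr]$. Therefore

$$\langle X_L\rangle\ge\frac{L^2}4\Pr(F_0)+\frac{xL^3}8\Pr(F_1)\ge\frac{xL^3}{64}\Pr(F)\ge\frac{xL^3}{1600}.$$

c) *Summation over windows.* For each $L=1,2,\dots,L_*$ considered above, the variables $X_L$ of different windows are independent and lie in $[0,L^2]$. Their sum has mean at least $2\lambda L^3$.

By the Chernoff bound, a sum of independent variables in $[0,a]$ with mean at least $M$ falls below $M/2$ with probability at most $e^{-M/(8a)}$. Hence (C.2) fails with probability at most $Ne^{-\lambda/4}$. By (8), this is at most $N^{-5}$ when $C$ is large. ∎

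**Appendix D**

Put $\delta=N^{-4}$. We first prove that for every good set of cuts

$$\Pr(m+2\mid\text{cuts})\le(1-\delta)\Pr(m\mid\text{cuts}),\qquad m\ge0.\tag{D.1}$$

The pieces are independent, so their order does not affect the law of $m$. Place the plain pieces first, followed by the others in order of nondecreasing height. Join consecutive pieces by bonds with $t=0$. This gives one open chain of $N$ sites, in which $b$ restarts at 1 in each piece. At the first site of a piece, $q_i$ equals the total weight of the preceding pieces.

Let the plain pieces occupy the first $u$ sites, and note that $u\ge Q_0\ge3$. By (A.2), the law of $Y_u$ satisfies the inequality in (D.1). We may therefore assume $u<N$.

For a site $i>u$ in a piece of height $h$, put

$$B_i=\begin{cases}h,&h\le L_*,\\ 1/\eta,&h>L_*,\end{cases}\qquad \theta_i=\frac1{20B_i},$$

where $\eta=x/2$. The sequence $B_i$ is nondecreasing, and $|b_j|\le B_i\le1/\eta$ for $j\le i$. Define

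$$I_0=\int_0^{\theta_i}\theta^2|v_i|\,d\theta,\qquad I_1=\int_{\theta_i}^{\pi/2}\theta^2|v_i|\,d\theta.$$

a) *Small $\theta$ dominate.* We claim that for large $C$ and all $i>u$,

$$I_0\ge\frac1{61N^3},\qquad I_1\le\frac{I_0}{100}.\tag{D.2}$$

By (8), $q_i\le N/\eta^2\le N^2$ and $\theta_i\ge1/N$. Integrating the lower bound of Lemma 1 over $[0,1/N]$ proves the first inequality.

For the second, put $h'=\min(h,L_*)$ and first consider $\theta\ge1/(20h')$.

If $\theta\ge1/40$, apply Lemma 2 to the plain part of the chain, with its parameter $\eta$ set to 1. This gives $|v_i|\le|v_{u+1}|\le e^{-c\lambda}$.

If $1/(20h')\le\theta<1/40$, choose a power of two with $1/(80\theta)<L\le1/(40\theta)$. Then $1\le L\le h'/2$. The pieces of height at most $L$ form an initial segment that ends before site $i$. Lemma 1, applied at the first site after this segment, gives

$$|v_i|\le e^{-Q(L)\theta^2/4}\le e^{-\lambda L^3\theta^2/4}\le e^{-c\lambda}.$$

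The range $\theta\ge1/(20h')$ thus contributes at most $2e^{-c\lambda}$ to $I_1$. By the second condition in (8), this is at most $I_0/200$. If $h\le L_*$, (D.2) is proved.

If $h>L_*$, the range $\eta/20\le\theta\le1/(20L_*)$ remains. Put $z=\eta^2q_i$. Then

$$z\ge\eta^2Q(L_*)\ge cNx^2y\ge cC.$$

Lemma 1, applied just after the pieces of height at most $L_*$, gives $|v_i|\le e^{-\theta^2/(4\eta^2)}$ on this range. Lemma 2 gives $|v_i|\le e^{-cz}$. By the geometric mean of these two bounds, the range contributes at most $c'\eta^3e^{-cz/2}$ to $I_1$.

On the other hand, $q_i^{-1/2}\le\theta_i$ once $z\ge400$. Integrating the lower bound of Lemma 1 over $[0,q_i^{-1/2}]$ gives $I_0\ge\eta^3z^{-3/2}/61$. The contribution is therefore at most $I_0/200$ when $C$ is large. This proves (D.2).

b) *Induction away from the centre.* For $m\equiv i\pmod2$, let $f_i^\pm(m)=\Pr(Y_i=m,\ s_i=\pm1)$. Then

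$$f_{i+1}^\pm(m)=\frac{1+t_i}2f_i^\pm(m\mp1)+\frac{1-t_i}2f_i^\mp(m\mp1).\tag{D.3}$$

Fourier inversion and spin-flip symmetry give $f_i^\pm(m)=\frac1\pi\int_0^{\pi/2}|v_i|\cos(m\theta\mp\alpha_i)\,d\theta$. Hence

$$f_i^\pm(m)-f_i^\pm(m+2)=\frac2\pi\int_0^{\pi/2}|v_i|\sin\theta\,\sin\bigl((m+1)\theta\mp\alpha_i\bigr)\,d\theta.\tag{D.4}$$

We show by induction on $i>u$ that

$$f_i^\pm(m+2)\le(1-\delta)f_i^\pm(m)\qquad\text{for all }m\ge4B_i.\tag{D.5}$$

For $i=u+1$ we have $f_i^\pm(m)=\frac12\Pr(Y_u=m\mp1)$, so (D.5) follows from (A.2).

For larger $i$ and $m\ge4B_i+1$, it follows from (D.3) and the induction hypothesis. Indeed, the coefficients in (D.3) are nonnegative and $m\mp1\ge4B_{i-1}$.

It remains to treat $4B_i\le m<4B_i+1$. For $\theta\le\theta_i$, Lemma 1 gives

$$2B_i\theta\le(m+1)\theta\mp\alpha_i\le8B_i\theta\le0.4.$$

This range contributes at least $B_iI_0/2$ to the integral in (D.4). For $\theta\ge\theta_i$, the modulus of the integrand is at most $\theta|v_i|\le20B_i\theta^2|v_i|$. So that range contributes at least $-B_iI_0/5$.

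The difference (D.4) is therefore at least $I_0/6\ge\delta$. Since $f_i^\pm\le1$, this proves (D.5).

c) *The centre.* For $m\ge4B_N$, (D.1) is the sum of the two inequalities (D.5) at $i=N$. For $0\le m<4B_N$, adding the two identities (D.4) gives

$$\Pr(m\mid\text{cuts})-\Pr(m+2\mid\text{cuts})=\frac4\pi\int_0^{\pi/2}|v_N|\cos\alpha_N\,\sin\theta\,\sin\bigl((m+1)\theta\bigr)\,d\theta.$$

For $\theta\le\theta_N$ we have $|\alpha_N|\le1/10$ and $(m+1)\theta\le1/4$, so the integrand is at least $(m+1)\theta^2|v_N|/5$. Elsewhere it is at least $-(m+1)\theta^2|v_N|$. By (D.2), the difference is again at least $I_0/6\ge\delta$. This proves (D.1).

d) *Averaging over the cuts.* Split $P(m+2)$ into the contributions of good and other sets of cuts. By (D.1), the first is at most $(1-\delta)P(m)$. Lemma 4 holds for each spin configuration separately, so the second is at most $N^{-5}P(m+2)$. Therefore

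$$P(m+2)\le\frac{1-N^{-4}}{1-N^{-5}}\,P(m)<P(m),\qquad 0\le m\le N.$$

Part (a) of the theorem is proved. ∎

**Appendix E**

We prove part (b). Put $\sigma=\sqrt{Ny+1}$ and $\ell=4\lceil5\sigma\rceil$. Then $20\sigma\le\ell\le24\sigma$. The hypotheses give $\ell\le N-2$ and $\ell x<0.08$.

Join the first $\ell$ spins by bonds $J_+$ and the other $N-\ell$ spins by bonds $-J_-$. For the moment, set the two junction couplings to zero.

The first block is completely aligned with probability $(1+x)^{-(\ell-1)}\ge1-\ell x>0.92$.

In the second block, spins at distance $d$ have correlation $(-t)^d$, where $t=\tanh\beta J_-$. Summing these correlations, its magnetization $Y'$ satisfies

$$\langle Y'^2\rangle=(N-\ell)y+\frac{2t\,[1-(-t)^{N-\ell}]}{(1+t)^2}\le\sigma^2.$$

By Chebyshev's inequality, $\Pr(|Y'|\ge\ell/2)\le0.01$. Hence

$$\Pr\bigl(\ell/2<|m|<3\ell/2\bigr)>0.9.\tag{E.1}$$

The range in (E.1) contains at most $\ell$ admissible values of $m$, and the range $|m|\le\ell/2$ contains at least $\ell/2$. If $P$ were nonincreasing for $0\le m<3\ell/2$, we would have $\Pr(|m|\le\ell/2)>0.45$, contradicting (E.1). So $P(m+2)>P(m)$ for some $m$ in this interval.

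Up to a positive factor, $P(m+2)-P(m)$ is an affine function of each of the two junction parameters $\tau$. Each parameter ranges over the interval $[-\tanh\beta J_-,\tanh\beta J_+]$, which contains zero. The difference is positive when both vanish, so it is positive at a corner of this square.

At that corner each junction coupling equals $J_+$ or $-J_-$. The ring then consists of one block of each kind of bond, and it is not single-mode. ∎

## References

1. E. Ising. Beitrag zur Theorie des Ferromagnetismus. Z. Phys. 31, 253 (1925).
2. T. Antal, M. Droz, Z. Rácz. Probability distribution of magnetization in the one-dimensional Ising model: effects of boundary conditions. J. Phys. A 37, 1465 (2004).
3. D. Dantchev, J. Rudnick. Exact expressions for the partition function of the one-dimensional Ising model in the fixed-$M$ ensemble. arXiv:2207.01134.
4. D. Dantchev, N. Tonchev. A brief survey of fluctuation-induced interactions in micro- and nano-systems and one exactly solvable model as example. arXiv:2403.17109.
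5. B.V. Kryzhanovsky, V.I. Egorov. The generalized density of states in a one-dimensional Ising model with ferromagnetic and antiferromagnetic interactions. arXiv:2512.12640.
6. V. Stepanyan, A.F. Tzortzakakis, D. Petrosyan, A.E. Allahverdyan. Thermal transitions in a one-dimensional, finite-size Ising model. arXiv:2307.15479.
7. M. Dekking, D. Kong. Multimodality of the Markov binomial distribution. arXiv:1102.3613.
8. Z.F. Zheng, R.K. Lin, J.M. Zhang. Landau free energy and the absence of spontaneous magnetization of the one-dimensional Ising model. arXiv:2605.06691.
9. A. Pemmasani. Uniform Bessel bounds for magnetization crossings in finite Ising chains. arXiv:2610.06935.
10. J. Engländer, S. Volkov. Turning a coin over instead of tossing it. arXiv:1606.03281.
11. D. Dolgopyat, O. Sarig. Local Limit Theorems for Inhomogeneous Markov Chains. Springer (2023).
12. O.J. Heilmann, E.H. Lieb. Theory of monomer-dimer systems. Commun. Math. Phys. 25, 190 (1972).
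13. R.G. Edwards, A.D. Sokal. Generalization of the Fortuin–Kasteleyn–Swendsen–Wang representation and Monte Carlo algorithm. Phys. Rev. D 38, 2009 (1988).
14. A.M. Odlyzko, L.B. Richmond. On the unimodality of some partition polynomials. European J. Combin. 3, 69 (1982).
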